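\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\hsum}{\widehat{\bigoplus}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spa}{Spa}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

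\title{An arithmetic étale--de Rham comparison with coefficients in arbitrary $p$-adic local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a crystalline local system of sufficiently negative Hodge--Tate weights on the generic fibre of a smooth proper formal scheme over $\Z_p$, Hauck has identified arithmetic pro-étale cohomology in low degrees with shifted crystalline cohomology. We show that a comparison of this kind needs no de Rham hypothesis. For every $\Q_p$-local system on every smooth qcqs rigid space over a $p$-adic field, it holds for all but finitely many twists by finite order characters of the cyclotomic tower. In a filtered form, it holds in all degrees and for all weights. An example shows that exceptional characters cannot be avoided. The proof localises arithmetic cohomology near the de Rham point of the Fargues--Fontaine curve.
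\end{abstract}

\section{Introduction}

The exponential map of Bloch--Kato \cite{BK} is the basic link between de Rham cohomology and \emph{arithmetic} $p$-adic étale cohomology. If $K/\Q_p$ is finite and $W$ is a de Rham representation of $G_K$ with Hodge--Tate weights at most $-2$, it is an isomorphism $D_\dR(W)\cong H^1(K,W)$. Colmez--Nizio\l{} proved a higher-dimensional version for Tate twists on semistable formal schemes, see \cite[Cor.~1.4]{CN1}, and Hauck used the syntomification of Drinfeld and Bhatt--Lurie to introduce coefficients:

\begin{thm}[{\cite{Hau1}, \cite[Thm.~5.0.1]{Hau2}}]\label{thm:hauck}
Let $\mathfrak X$ be a smooth proper formal scheme over $\Z_p$ with generic fibre $X$. Let $L$ be a crystalline $\Z_p$-local system on $X$ with associated $F$-isocrystal $\mathcal E$ and Hodge--Tate weights at most $-i-1$, where $i\geq0$. Then there is a natural morphism
\[
R\Gamma_\crys(\mathfrak X_{p=0},\mathcal E)[\tfrac1p][-1]\to R\Gamma_\proet(X,L)[\tfrac1p]
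\]
which is an isomorphism on $\tau^{\leq i}$ and an injection on $H^{i+1}$.
\end{thm}

Syntomic descriptions of arithmetic cohomology are now available in much greater generality. See \cite{CN2} for Tate twists on smooth rigid spaces, \cite{Abh,ABSV} for coefficients in the presence of a good model, and \cite{Hau3} for de Rham coefficients on smooth partially proper spaces. Moreover, Du \cite{Du} has shown that de Rham local systems become semistable étale locally. All of these results concern de Rham coefficients.

Our aim is to show that the comparison persists beyond this class. Let $\Gamma=\mathrm{Gal}(\Q_p(\mu_{p^\infty})/\Q_p)$. For a finite order character $\eta$ of $\Gamma$, let $E=\Q_p(\eta)$ be its field of values and put $L(\eta)=L\otimes_{\Q_p}E(\eta)$ and $X_E=X\times_{\Q_p}E$. By the \emph{weights} of a local system we mean its generalised Hodge--Tate weights, which lie in $\overline\Q_p$.

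\begin{thm}\label{thm:main}
Let $X$ be a smooth qcqs rigid space over a finite extension of $\Q_p$ and let $L$ be any $\Q_p$-local system of rank $r$ on $X$. For all but finitely many $\eta$, there are a vector bundle with flat connection $\D_\eta(L)$ of rank $r$ on $X_E$, exact in $L$, and a natural morphism
\[
\exp\colon R\Gamma_\dR(X_E,\D_\eta(L))[-1]\to R\Gamma_\proet(X,L(\eta))
\]
with the following properties.
\begin{enumerate}
\item If those weights of $L$ which are integers are at most $-i-1$, where $i\geq0$, then $\exp$ is an isomorphism on $\tau^{\leq i}$ and an injection on $H^{i+1}$. It is an isomorphism in all degrees if this holds with $i\geq\dim X$, and in particular if no weight is an integer.
\item If all weights are integers, for example if $L$ is Hodge--Tate, then $\D_\eta(L)\cong D(L)\otimes_{\Q_p}E$ for a bundle with flat connection $D(L)$ on $X$ which does not depend on $\eta$.
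\item If $L$ is de Rham, then $\D_\eta(L)=D_\dR(L(\eta))$ and $\exp$ is the Bloch--Kato exponential up to sign. If in addition $X$ is proper and $L$ has a $\Z_p$-lattice, then the first assertion of \textup{(i)} holds for the Bloch--Kato exponential for every $\eta$.
\end{enumerate}
\end{thm}

The last assertion, for $\eta=1$, recovers the statement of Theorem \ref{thm:hauck}. It is a routine consequence of \cite{BK} and \cite{Sch2}, and we claim no novelty for it. The rest of the theorem is deduced from a comparison which involves neither a truncation nor a condition on the weights.

To state it, we call \emph{filtered connection} a sequence of vector bundles $\Fil^j$, $j\in\Z$, with linear transition maps $\Fil^{j+1}\to\Fil^j$ and compatible maps $\nabla\colon\Fil^j\to\Fil^{j-1}\otimes\Omega^1$ satisfying the Leibniz rule and $\nabla^2=0$. The transition maps need not be injective.

\begin{thm}\label{thm:filtered}
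Let $X$ and $L$ be as in Theorem \ref{thm:main}. For all but finitely many $\eta$, there are a filtered connection $\Fil^\bullet\D_\eta(L)$ on $X_E$ and a natural isomorphism
\[
R\Gamma_\proet(X,L(\eta))\cong R\Gamma\big(X_E,\ \Fil^0\D_\eta(L)\xrightarrow{\nabla}\Fil^{-1}\D_\eta(L)\otimes\Omega^1\xrightarrow{\nabla}\cdots\big)[-1].
\]
Each $\Fil^j\D_\eta(L)$ has rank $r$, is exact in $L$ and commutes with pullback. The map $\Fil^{j+1}\D_\eta(L)\to\Fil^j\D_\eta(L)$ is an isomorphism if and only if $j$ is not a weight of $L$.
\end{thm}

The bundle $\D_\eta(L)$ is $\Fil^j\D_\eta(L)$ for $j\gg0$. Equivalently, Theorem \ref{thm:filtered} computes the cohomology of $L$ along the whole cyclotomic tower, apart from a direct summand of bounded level.

Having to exclude finitely many characters, possibly including the trivial one, is a real restriction, and our bound on their conductor is not explicit. However, the statement without exceptions is false, already for Hodge--Tate local systems on a point. No exact functor can take the place of $\D_1$, see Proposition \ref{prop:sharp}.

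The main new step in the proof is a localisation theorem. Let $\B_m$ be the sheaf of functions on the neighbourhood $|t|\leq|p^m|$ of the de Rham point of the Fargues--Fontaine curve. We show in Theorem \ref{thm:loc} that
\[
R\Gamma_\proet(X,L(\eta))\cong R\Gamma_\proet(X,L(\eta)\otimes\B_m)
\]
once the conductor of $\eta$ is large compared to $m$. Frobenius has disappeared from the right-hand side, which is why we need neither a model of $X$ nor a monodromy theorem. For large $m$, the sheaf $L\otimes\B_m$ corresponds to a connection on the product of $X$ with a disc. The group $\Gamma$ then acts through a small perturbation of multiplication by $t$, whose cokernel is $\Fil^0\D_\eta(L)$. It is essential that the radius stays fixed while the conductor grows.

Several ingredients are due to others. The decompletion in Section \ref{sec:decomp} is that of Andreatta--Brinon \cite{AB} and Kedlaya--Liu \cite{KL}, which we reprove in the form we need. The estimate in Section \ref{sec:gamma} goes back to the study of $D^{\psi=0}$ in \cite{CC} and \cite[\S3.1]{KPX}. Rodrigues Jacinto \cite{RJ} used highly ramified characters to interpolate the exponentials of de Rham $(\varphi,\Gamma)$-modules. Section \ref{sec:rh} is a convergent form of the Riemann--Hilbert functor of Liu--Zhu \cite{LZ}. Related convergent theories, which we do not use, are developed in \cite{GW,CLWYZ,ALRS}. Finally, $D(L)$ is modelled on the almost de Rham functor of Fontaine \cite{Fon} and its relative versions \cite{Shi,Pet}.

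\bigskip

\textbf{Outline of the paper.} Section \ref{sec:prelim} contains the preliminaries on period sheaves. We prove the localisation theorem in Section \ref{sec:loc} and construct the connection near the de Rham point in Section \ref{sec:rh}. In Section \ref{sec:comp}, we prove Theorems \ref{thm:main} and \ref{thm:filtered} and discuss their sharpness.

\bigskip

\textbf{Notations and conventions.} A rigid space over a finite extension of $\Q_p$ is regarded as a rigid space over $\Q_p$. Throughout, $X$ and $L$ are as in Theorem \ref{thm:main}. Cohomology of local systems and period sheaves is pro-étale, and group cohomology is continuous.

We put $F_k=\Q_p(\mu_{p^k})$ and let $F_\infty$ be the completed union of these fields. We write $v$ for the valuation with $v(p)=1$ and $\chi$ for the cyclotomic character. For $l\geq2$, let $\gamma_l\in\Gamma$ satisfy $\chi(\gamma_l)=1+p^l$ and let $\Gamma_l$ be the closed subgroup it generates. The conductor of $\eta$ is always denoted $p^n$. \emph{Almost all} $\eta$ means all but finitely many, or equivalently $n\gg0$. Naturality and exactness are understood accordingly: any given finite diagram of spaces and local systems is respected for almost all $\eta$.

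The weights of $L$ are the negatives of the eigenvalues of the Sen operators at the classical points of $X$, so $\Q_p(1)$ has weight $-1$. They are constant on geometrically connected components by \cite[Thm.~1.1]{Shi}, hence finite in number.

An action of a compact $p$-adic Lie group on a Banach space is called \emph{analytic} if it is continuous for the operator norm. Every continuous semilinear action on a finite module over an affinoid algebra is analytic, as one checks on generators.

\section{Period sheaves and decompletion}\label{sec:prelim}

\subsection{Recollections on period sheaves}

Fix a compatible system $\epsilon$ of primitive $p$-power roots of unity. For an affinoid perfectoid $S=\Spa(R,R^+)$ over $F_\infty$, let $Y_S$ be the locus $p[\epsilon-1]\neq0$ in $\Spa W(R^{\flat+})$. Put $q^a=[\epsilon^a]$ for $a\in\Q_p$ and $t=\log q$. The function $q^{1/p^3}-1$ maps $Y_S$ to the open unit disc over $\Q_p$, on which $\Gamma$ acts by $\gamma(q^a)=q^{\chi(\gamma)a}$. Choose $s\in\Q$ with $s<1/(p^2(p-1))<ps$ and consider the annulus and the circle
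\[
\cZ=\{s\leq v(q^{1/p^3}-1)\leq ps\},\qquad \partial\cZ=\{v(q^{1/p^3}-1)=s\}
\]
in this disc. As $q^{1/p^3}-1\equiv[\epsilon-1]^{1/p^3}\bmod p$ and $ps<1$, the preimage of $\cZ$ is a fundamental domain for the Frobenius of $Y_S$. On $\cZ$, the function $t$ vanishes exactly where $q^{1/p^3}$ is a primitive $p^3$-th root of unity. The preimage of this locus is the Cartier divisor $S\subseteq Y_S$.

By a \emph{domain} we mean a $\Gamma$-stable rational subset $Z\subseteq\cZ$. Let $\B_Z(S)$ be the ring of functions on its preimage in $Y_S$. We use the following standard facts, see \cite[Prop.~19.5.3]{SW} and \cite[Prop.s II.2.1, II.2.5]{FS}. The rings $\B_Z(S)$ form a sheaf on $X_\proet$. On any $S$ as above, $L\otimes\B_Z$ has no higher cohomology, and its sections form a finite projective $\B_Z(S)$-module compatibly with base change in $S$ and $Z$. There is an exact sequence
\begin{equation}\label{eq:fund}
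0\to\Q_p\to\B_\cZ\xrightarrow{\varphi-1}\B_{\partial\cZ}\to0.
\end{equation}

For $k\geq3$, put $B_{Z,k}=\cO(Z)[q^{1/p^k}]$ and $J_k=\Z[\frac1p]\cap[0,p^{-k})$. Then $\B_Z(F_\infty)=\hsum_{a\in J_k}q^aB_{Z,k}$. The most important domains are
\[
Z_m=\{|t|\leq|p^m|\}\subseteq\cZ.
\]
We write $\B_m=\B_{Z_m}$ and $\widetilde B_m=\B_m(F_\infty)$, and note that $\B_m/t^j=\B_\dR^+/t^j$. If $m\geq k+2$, then
\begin{equation}\label{eq:tube}
B_{Z_m,k}=F_k\langle t/p^m\rangle,\qquad q^{1/p^k}=\zeta_{p^k}e^{t/p^k}.
\end{equation}

A morphism is \emph{standard étale} if it is a composite of rational embeddings and finite étale maps. A \emph{chart} is an affinoid $V=\Spa A$ with a standard étale map $x=(x_1,\dots,x_d)$ to the torus $\Spa\Q_p\langle x^{\pm1}\rangle$. Put $A_k=(A\otimes F_k)[x^{1/p^k}]$. The resulting tower $V_\infty\to V$ is affinoid perfectoid with group $G=H\rtimes\Gamma$, where $H=\Z_p(1)^d$. Writing $y_i=[x_i^\flat]$, the group $\Gamma$ fixes all $y_i^b$, and the generators $\tau_i$ of $H$ satisfy $\tau_i(y_j^b)=q^{b\delta_{ij}}y_j^b$. We have
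\[
R\Gamma(V,L\otimes\B_Z)=R\Gamma(G,(L\otimes\B_Z)(V_\infty)).
\]

Our estimates are not uniform over all open subsets of $X$. We therefore only ever work with finitely many of them.

\begin{lem}\label{lem:basis}
There is a finite set $\U$ of open subsets of $X$, each equipped with a chart, such that every point of $X$ lies in a smallest member of $\U$. One can arrange that finitely many given quasi-compact opens are unions of members. For such a $\U$, we have $R\Gamma(X,-)=R\lim_{V\in\U}R\Gamma(V,-)$.
\end{lem}
\begin{proof}
Cover $X$ by finitely many charts $U_\lambda$ such that the given opens are unions of some of them. For each nonempty set $I$ of indices, cover $\bigcap_{\lambda\in I}U_\lambda$ by finitely many opens which are rational in every $U_\lambda$ with $\lambda\in I$. For $z\in X$, let $V_z$ be the intersection of all chosen opens containing $z$. One of these opens is rational in every $U_\lambda\ni z$, and $V_z$ is rational in it. Hence $\U=\{V_z\}$ has the required properties. The last claim follows by checking on stalks that $\operatorname{hocolim}_{V\in\U}j_{V!}\Z\to\Z$ is an isomorphism, where $j_V$ is the inclusion of $V$.
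\end{proof}

We will also use the usual spreading out principle, see \cite[\S7]{Sch1}. Let $B$ be the completed colimit of affinoid algebras $B_k$ with respect to compatible rings of definition. Then standard étale $B$-algebras and their morphisms are defined over some $B_k$, uniquely up to enlarging $k$.

\subsection{The action of $\Gamma$}\label{sec:gamma}

Let $Z$ be a domain and let $P$ be a Banach $B_{Z,k}$-module with an analytic semilinear action of $\Gamma$. Put $\widetilde P=\hsum_{a\in J_k}q^aP$. For $j>k$, let $P^{(j)}\subseteq\widetilde P$ be the sum of the $q^aP$ with $v(a)=-j$.

We represent $R\Gamma(\Gamma,-)$ by the complex $\gamma-1\colon(-)^\Delta\to(-)^\Delta$, where $\Delta$ is the torsion subgroup of $\Gamma$ and $\gamma$ generates $1+2p\Z_p$. As $\gamma-1$ divides $\gamma_l-1$ in $\Z_p[[\Gamma]]$, a bounded inverse of $\gamma_l-1$ gives one of $\gamma-1$, with a loss independent of $l$.

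\begin{lem}\label{lem:estimate}
There are $j_0$ and $C$ such that, for all $j>j_0$ and all $\eta$, the operator $\gamma_{j-k}-1$ on $P^{(j)}(\eta)$ has an inverse of norm at most $C$, unless $j=n$ and $t$ has a zero on $Z$.
\end{lem}
\begin{proof}
For $j\geq k+2$, the module $P^{(j)}(\eta)$ is induced from the $\Gamma_{j-k}$-module $q^{1/p^j}P(\eta)$. Identifying the latter with $P\otimes E$, the generator $\gamma_{j-k}$ acts as
\begin{equation}\label{eq:operator}
\zeta q^{1/p^k}\gamma_{j-k},\qquad\zeta=\eta(\gamma_{j-k}).
\end{equation}
Here $\zeta$ is a $p$-power root of unity, and it has order $p^k$ exactly when $j=n$. At a zero of $\zeta q^{1/p^k}-1$, the function $t$ vanishes and $\zeta$ has order $p^k$. So $\zeta q^{1/p^k}-1$ is a unit outside the excluded case.

Its inverse is bounded independently of $\zeta$. Indeed, $q^{1/p^k}-1$ has spectral norm less than $1$, while $|\zeta-1|\to1$ as the order of $\zeta$ grows. For all but finitely many $\zeta$, we may thus invert $(\zeta-1)+\zeta(q^{1/p^k}-1)$ by a uniformly bounded geometric series. Since $\gamma_{j-k}\to1$ in operator norm on $P$, the claim follows on $q^{1/p^j}P(\eta)$. It then follows on all translates, as $\Gamma$ is commutative and acts by uniformly bounded operators.
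\end{proof}

\begin{prop}\label{prop:mellin}
\begin{enumerate}
\item If $t$ is invertible on $Z$, then $R\Gamma(\Gamma,\widetilde P(\eta))=0$ for almost all $\eta$.
\item Let $Z=Z_m$ with $m\geq k+2$ and let $A$ be an affinoid algebra. Assume that $P$ is projective of rank $r$ over $A\hot B_{Z,k}$ and that $\Gamma$ acts $A$-linearly. For almost all $\eta$ and all $h\in\Z$, the complex $R\Gamma(\Gamma,t^h\widetilde P(\eta))$ is then homotopy equivalent, as a complex of Banach $A\otimes E$-modules, to $Q_h[-1]$ with $Q_h$ projective of rank $r$.
\item In the situation of \textup{(ii)}, the map $Q_{h+1}\to Q_h$ is an isomorphism if and only if $\Theta+h$ is invertible on $P/t$, where $\Theta=\log\gamma/\log\chi(\gamma)$. Moreover, base change to a given larger $m$ does not change $Q_h$ for almost all $\eta$.
\end{enumerate}
\end{prop}
\begin{proof}
The action of $\Gamma$ on the finite sum $P\oplus\bigoplus_{k<j\leq j_0}P^{(j)}$ is analytic, and $\eta(\gamma_{n-1})$ is a primitive $p$-th root of unity. Hence $\gamma_{n-1}-1$ is invertible on the twist of this sum by $\eta$ for $n\gg0$. Together with Lemma \ref{lem:estimate}, this proves (i).

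In (ii), the same argument shows that only $t^hP^{(n)}(\eta)$ contributes. All bounds are uniform in $h$ since $|\chi(\gamma_l)^h-1|\leq p^{-l}$. By Shapiro's lemma, we have to study the operator \eqref{eq:operator} for $j=n$. We decompose $t^hP\otimes E$ according to the embeddings $F_k\to E$ and assume $n\geq2k$. By \eqref{eq:tube}, the differential on each factor is the base change of one of the $A\otimes F_k$-linear operators
\[
\zeta_{p^k}^u\,e^{t/p^k}\gamma_{n-k}-1\colon t^hP\to t^hP,\qquad u\in\Z/p^k,
\]
and $u=0$ occurs exactly once. For $u\neq0$, these operators converge in norm to multiplication by a unit as $n\to\infty$, so they are eventually invertible.

For $u=0$, call the operator $S_n$. Its limit is multiplication by $e^{t/p^k}-1$, which is $t$ times a unit. As $P/t$ is projective over $A\otimes F_k$, we can write $P=P_0\oplus tP$ as Banach $A\otimes F_k$-modules. The map
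\[
t^hP_0\oplus t^hP\to t^hP,\qquad(z_0,z)\mapsto z_0+S_nz
\]
converges in norm to an isomorphism, so it is an isomorphism for $n\gg0$. This proves (ii) with $Q_h\cong t^hP_0\otimes_{F_k}E$. It also proves the second part of (iii), since the same $P_0$ works for larger $m$.

Finally, the cone of $Q_{h+1}\to Q_h$ is the base change to $E$ of the cone of $S_n$ on $t^hP/t^{h+1}P$. There we have $S_n=\exp(\lambda(\Theta+h))-1$ with $\lambda=\log(1+p^{n-k})$. For $n\gg0$, this is $\Theta+h$ times an automorphism.
\end{proof}

\subsection{Decompletion}\label{sec:decomp}

The following is Sen's method, see \cite[\S3.2]{BC}, stated for projective modules.

\begin{lem}\label{lem:sen}
Let $B$ be a Banach algebra with a continuous action of $\tau^{\Z_p}$. Let $B_l$, $l\gg0$, be an increasing sequence of closed stable subalgebras with dense union, on each of which the action is analytic. Assume that there are equivariant decompositions $B=B_l\oplus B_l'$ of $B_l$-modules, that $\tau^{p^l}-1$ is invertible on $B_l'$, and that these inverses and the projections are bounded independently of $l$.

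Then every finite projective $B$-module $N$ with a continuous semilinear action has the form $B\otimes_{B_l}N_l$ for some $l$ and a stable finite projective $B_l$-submodule $N_l$. The locally analytic vectors of $N$ are $\bigcup_{l'}B_{l'}N_l$.
\end{lem}
\begin{proof}
Put $\sigma=\tau^{p^l}$. Two facts hold for matrices close to $1$, with a threshold independent of $l$.

First, for such a matrix $U$ over $B$, there is a matrix $Q$ close to $1$ such that $Q^{-1}U\sigma(Q)$ has entries in $B_l$. Indeed, if $U'$ is the $B_l'$-component of $U$, then the choice $Q=1-(\sigma-1)^{-1}U'$ shrinks this component by a fixed factor, and one iterates. Second, if $U_1,U_2$ are close to $1$ with entries in $B_l$ and $\sigma(Y)=U_1YU_2$, then $Y$ has entries in $B_l$. Indeed, its $B_l'$-component satisfies the same equation, which forces it to vanish by the bound on $(\sigma-1)^{-1}$.

Now write $N=eB^{r'}$ for an idempotent matrix $e$. Extend the operator $\sigma$ from $N$ to $B^{r'}$ by $(1-e)\sigma$ on $(1-e)B^{r'}$. Its matrix tends to $1$ as $l\to\infty$, so we may apply the first fact. The maps $e$ and $\tau\oplus0$ commute with the extended operator. By the second fact, their matrices in the new basis have entries in $B_l$, and this gives $N_l$.

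Lastly, if $z\in B$ is locally analytic, then $\|(\sigma-1)^jz\|\leq C(Cp^{-l})^j$ for some $C$, all $j$ and $l\gg0$. Hence the $B_l'$-component of $z$ vanishes for $l\gg0$. The assertion for $N$ follows by pairing with the dual of $N_l$.
\end{proof}

\begin{prop}\label{prop:decomp}
Let $V$ be a chart of $X$ and put $\widetilde R=\B_\cZ(V_\infty)$ and $\widetilde N=(L\otimes\B_\cZ)(V_\infty)$. The following hold for $k\gg0$.
\begin{enumerate}
\item There is a $G$-stable affinoid subalgebra $R_k\subseteq\widetilde R$, standard étale over $T_k=B_{\cZ,k}\langle y^{\pm1/p^k}\rangle$, with $R_k/t=A_k$ and
\[
\widetilde R=\hsum_{a\in J_k,\,b\in J_k^d}q^ay^bR_k.
\]
\item There is a $G$-stable finite projective $R_k$-submodule $N_k$ with $\widetilde N=\widetilde R\otimes_{R_k}N_k$. Both $R_k$ and $N_k$ are compatible with base change along $T_k\to T_{k+1}$.
\item Let $Z$ be a domain and $N_{k,Z}=N_k\hot_{\cO(\cZ)}\cO(Z)$. Let $W$ be a Banach representation of $H$ with $\|\tau_i^{p^j}-1\|\leq p^{-j}$ for all $i,j$. Then the inclusion
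\[
\Big(\hsum_{a\in J_k}q^aN_{k,Z}\Big)\hot W\subseteq(L\otimes\B_Z)(V_\infty)\hot W
\]
induces an isomorphism on $R\Gamma(H,-)$.
\end{enumerate}
\end{prop}
\begin{proof}
For the torus, (i) holds with $R_k=T_k$, since the relevant ring of Witt vectors is the $(p,q-1)$-adic completion of $\Z_p[q^{1/p^\infty},y^{\pm1/p^\infty}]$. The functor $S\mapsto\Spa\B_\cZ(S)$ preserves rational embeddings and finite étale maps. In general, we therefore obtain $R_k$ by spreading out. Spreading out finitely many topological generators of $G$ and the identification $\widetilde R/t=\cO(V_\infty)$ gives the remaining claims in (i).

Let $Q$ be a Banach $T_k$-module with an analytic semilinear action of $H$. If $v(b_i)=-j-1$, then $\tau_i^{p^j}$ acts on $q^ay^bQ\cong Q$ as $q^{u/p}\tau_i^{p^j}$ with $u\in\Z_p^\times$. The functions $q^{u/p}-1$ are units on $\cZ$ with uniformly bounded inverses. Hence:
\begin{itemize}
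\item[$(*)$] For $j\gg0$ and $l\leq j$, the operator $\tau_i^{p^l}-1$ has an inverse on $q^ay^bQ$, bounded independently of $a$, $b$ and $l$.
\end{itemize}

For (ii), we apply Lemma \ref{lem:sen} to $\tau_1,\dots,\tau_d$ in turn, enlarging $k$ after each step. In the $i$-th step, $B$ is the completed sum of the $q^ay^bR_k$ with $b_1=\dots=b_{i-1}=0$, and $B_l$ is given by the further condition $v(b_i)\geq-l$. The hypothesis holds by $(*)$. Since $G$ normalises $\tau_i^{\Z_p}$, it preserves the locally analytic vectors for this subgroup. As $G$ is topologically finitely generated, the descended module is $G$-stable for $l\gg0$.

We arrive at a module over $\hsum_aq^aR_k$. We apply Lemma \ref{lem:sen} once more to $\tau=\gamma_2$, with $B_l$ given by $v(a)\geq-l-k-2$. Here the hypothesis is Lemma \ref{lem:estimate} for $\eta=1$. The group $H$ now acts analytically on the whole module. So the locally analytic vectors for $\Gamma_2$ are those for $G$, and the descended module is again $G$-stable at a large level.

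For (iii), fix $k_0$ as in (ii) and apply $(*)$ to $Q=N_{k_0}\hot W$. The threshold for $j$ does not depend on $W$. For $k\gg k_0$ and $Z=\cZ$, the complement of the submodule in question is thus a finite direct sum of $H$-stable $\cO(\cZ)$-modules, on each of which some $\tau_i-1$ is invertible. This persists under base change to $Z$.
\end{proof}

\section{Localisation at the de Rham point}\label{sec:loc}

We can now show that the cohomology of a sufficiently ramified twist only sees a small neighbourhood of the divisor $t=0$.

\begin{thm}\label{thm:loc}
Fix $m$. For almost all $\eta$, the natural map
\[
R\Gamma(X,L(\eta))\to R\Gamma(X,L(\eta)\otimes\B_m)
\]
is an isomorphism.
\end{thm}
\begin{proof}
Put $Z_m'=\{|t|\geq|p^m|\}\subseteq\cZ$. Besides \eqref{eq:fund}, we have the exact sequence
\[
0\to\B_\cZ\to\B_m\oplus\B_{Z_m'}\to\B_{Z_m\cap Z_m'}\to0.
\]
The function $t$ is invertible on $\partial\cZ$, $Z_m'$ and $Z_m\cap Z_m'$. By Lemma \ref{lem:basis}, it therefore suffices to prove that $R\Gamma(V,L(\eta)\otimes\B_Z)=0$ for almost all $\eta$, where $V$ is a chart and $Z$ is a domain on which $t$ is invertible.

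By Proposition \ref{prop:decomp}, this complex is $R\Gamma(G,(\hsum_aq^aN_{k,Z})(\eta))$. The Koszul resolution of $\Z_p$ over $\Z_p[[H]]$ is $\Gamma$-equivariant if we write its terms as sums of the ideals $\mathfrak a_I=\prod_{i\in I}(\tau_i-1)\Z_p[[H]]$ for $I\subseteq\{1,\dots,d\}$. Our complex thus has a finite filtration whose graded pieces are shifts of
\[
R\Gamma(\Gamma,\widetilde P_I(\eta)),\qquad P_I=\mathrm{Hom}_{\Z_p[[H]]}(\mathfrak a_I,N_{k,Z}).
\]
Under $P_I\cong N_{k,Z}$, an element $\gamma\in\Gamma$ acts as
\[
\gamma\prod_{i\in I}\frac{\tau_i^{\chi(\gamma)^{-1}}-1}{\tau_i-1}.
\]
The product tends to $1$ in $\Z_p[[H]]$ as $\gamma\to1$, and $G$ acts analytically on $N_{k,Z}$. So the action of $\Gamma$ on $P_I$ is analytic, and we conclude by Proposition \ref{prop:mellin}.(i).
\end{proof}

\section{A convergent Riemann--Hilbert functor}\label{sec:rh}

\subsection{The structural period sheaf}

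Let $V=\Spa A$ be a chart and put $\partial_i=x_i\partial/\partial x_i$. We will repeatedly use the following uniqueness statement.
\begin{itemize}
\item[(U)] If two continuous homomorphisms from $A$ to a Banach $\cO(\cZ)$-algebra $B$ agree on the $x_i$ and modulo $t$, then they agree in $B\langle t/p^m\rangle$ for $m\gg0$.
\end{itemize}
Indeed, the diagonal of $V$ over the torus is cut out by an idempotent. Its image in $B$ is divisible by $t$, so it has norm less than $1$ and vanishes for $m\gg0$.

Take $k$ as in Proposition \ref{prop:decomp}. The algebras $R_k\langle t/p^m\rangle$ and $A_k\langle t/p^m\rangle$ are standard étale over $F_k\langle t/p^m,y^{\pm1/p^k}\rangle$ and agree modulo $t$. Spreading out along $m\to\infty$ gives
\begin{equation}\label{eq:product}
R_k\langle t/p^m\rangle\cong A_k\langle t/p^m\rangle,\qquad y^{1/p^k}\mapsto x^{1/p^k}
\end{equation}
for $m\gg0$. Let $\ell\colon A\to\B_m(V_\infty)$ be the resulting lift of $A\to\cO(V_\infty)$. By (U), we may assume that $\Gamma$ fixes $\ell(A)$ and that $\tau_i$ acts on it as $\exp(t\partial_i)$.

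Fix an integer $c\geq2$. For $\rho\in p^\Q$ with $p^c<\rho\leq p^{c+1}$, let $W_\rho$ be the ring of functions on the polydisc $|w_1|,\dots,|w_d|\leq\rho$ over $\Q_p$. Let $G$ act on it by
\[
\tau_i(w_j)=w_j-\delta_{ij},\qquad\gamma(w_j)=\chi(\gamma)^{-1}w_j.
\]
The $G$-equivariant sheaf $\varinjlim_\rho\B_m\hot W_\rho$ on $V_\infty$ descends to a sheaf $\OB_V$ on $V_\proet$. The sheaf $L\otimes\B_m\hot W_\rho$ is acyclic on affinoid perfectoids $S$ over $V_\infty$, being a direct summand of $S\mapsto(L\otimes\B_m)(S\times(\mathbb N\cup\{\infty\}))$. Hence the cohomology of $L\otimes\OB_V$ is the colimit over $\rho$ of the corresponding group cohomologies.

For $m\gg0$, the Taylor series
\[
\iota(f)=\sum_{\alpha\in\mathbb N^d}\ell(\partial^\alpha f)\frac{(tw)^\alpha}{\alpha!}
\]
converges and is $G$-invariant. It makes $\OB_V$ an $A$-algebra with $\iota(x_i)=y_ie^{tw_i}$. The $\B_m$-linear operator $\nabla=\sum_it^{-1}\partial/\partial w_i\otimes d\log x_i$ extends the differential of $A$. By the Poincaré lemma for an overconvergent polydisc, the sequence
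\begin{equation}\label{eq:poincare}
0\to\B_m\to\OB_V\xrightarrow{\nabla}t^{-1}\OB_V\otimes_A\Omega^1_A\xrightarrow{\nabla}t^{-2}\OB_V\otimes_A\Omega_A^2\to\cdots
\end{equation}
is exact.

\begin{lem}\label{lem:transition}
Let $f\colon V'\to V$ be a morphism between charts, not necessarily respecting the coordinates, and fix the integer $c'$ for $V'$. For $c\gg0$ and then $m\gg0$, there is a morphism of $\B_m$-algebras $f^{-1}\OB_V\to\OB_{V'}$ compatible with $\iota$ and $\nabla$. These morphisms are compatible with composition.
\end{lem}
\begin{proof}
We work over the pullback of $V_\infty\to V_{F_\infty}$ to $V'_\infty$. The element $u_i=\iota'(f^*x_i)/y_i$ has the form $1+tz_i$. So $t^{-1}\log u_i$ is defined for $m\gg0$, and its spectral norm is bounded independently of $m$. If $p^c$ exceeds this bound, then $w_i\mapsto t^{-1}\log u_i$ defines a morphism of $\B_m$-algebras. It is equivariant, hence descends to $V'$.

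This morphism sends $\iota(x_i)$ to $\iota'(f^*x_i)$, so it is compatible with $\iota$ for $m\gg0$ by (U). It is horizontal because $\nabla(t^{-1}\log u_i)=t^{-1}d\log f^*x_i$. Compatibility with composition follows from $w_i=t^{-1}\log(\iota(x_i)/y_i)$.
\end{proof}

\subsection{The geometric cohomology of a chart}

\begin{prop}\label{prop:rh}
Let $V=\Spa A$ be a chart of $X$ and fix $c$. For $k\gg0$ and then $m\gg0$, the following hold.
\begin{enumerate}
\item The complex $R\Gamma(V_{F_\infty},L\otimes\OB_V)$ is concentrated in degree zero. As a module over $A\hot\widetilde B_m$ with $\Gamma$-action, its cohomology $\M(V)$ is isomorphic to $\widetilde M=\hsum_{a\in J_k}q^aM$. Here $M$ is projective of rank $r$ over $(A\otimes F_k)\langle t/p^m\rangle$ and has an analytic $A$-linear action of $\Gamma$. It is compatible with enlarging $m$.
\item The map $\M(V)\otimes_{A\hot\widetilde B_m}\OB_V\to L\otimes\OB_V$ is an isomorphism over $V_{F_\infty}$.
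\item In the situation of Lemma \ref{lem:transition}, with $V'=\Spa A'$, the map $\M(V)\hot_AA'\to\M(V')$ is an isomorphism, where $\M(V')$ is formed using $f^*L$.
\item The eigenvalues of $\Theta$ on the fibres of $M/t$ are the negatives of the weights of $L|_V$.
\end{enumerate}
\end{prop}
\begin{proof}
The action of $H$ on $N_k$ is analytic. Let $\theta_i=\lim_lp^{-l}(\tau_i^{p^l}-1)$ be its derivative. Starting from some level $k_0$, we choose $k\geq k_0$ so large that $\tau_i^{p^k}=\exp(p^k\theta_i)$ on $N_{k_0}$.

On $N_k/t$, both $\theta_i$ and $\Gamma_k$ act $A_k$-linearly, and $\gamma\theta_i\gamma^{-1}=\chi(\gamma)\theta_i$. As in \cite{LZ}, this forces the characteristic polynomial of $\theta_i$ to be $T^r$. So $\theta_i^r$ is $t$ times a bounded operator on $N_k$. Consequently, the spectral radius of $\theta_i$ on $N=N_{k,Z_m}$ tends to zero as $m\to\infty$.

For $m\gg0$, we may thus define commuting semilinear automorphisms $\sigma_i=\tau_i\exp(-\theta_i)$ of $N$. Under \eqref{eq:product}, the operator $\theta_i$ acts on the base ring as $t\partial_i$. Hence $\sigma_i$ fixes $(A\otimes F_k)\langle t/p^m\rangle$ and multiplies $x_i^{1/p^k}$ by $\zeta_{p^k}$. Moreover, $\sigma_i^{p^k}$ is linear and fixes $N_{k_0}$, so it is trivial. By Galois descent, the invariants $M$ of the $\sigma_i$ form a projective module of rank $r$ over $(A\otimes F_k)\langle t/p^m\rangle$ whose base change is $N$. It is stable under $\Gamma$, which normalises the group generated by the $\sigma_i$.

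By Proposition \ref{prop:decomp}.(iii), the complex in (i) is
\[
\varinjlim_\rho R\Gamma\Big(H,\Big(\hsum_aq^aN\Big)\hot W_\rho\Big).
\]
For $m\gg0$, the series $\Xi=\exp(\sum_iw_i\theta_i)$ defines an automorphism of the coefficient module. It commutes with $\Gamma$ and satisfies
\[
\tau_i\circ\Xi=\Xi\circ\sigma_i\exp(-\partial/\partial w_i).
\]
The operator $\exp(-\partial/\partial w_i)-1$ has norm at most $p^{-2}$, and it is $\partial/\partial w_i$ times an automorphism.

Decompose the coefficient module under the finite group generated by the $\sigma_i$. On a nontrivial isotypic component, some $\sigma_i-1$ has an inverse of spectral radius at most $p$. Then $\sigma_i\exp(-\partial/\partial w_i)-1$ is invertible, so the component is acyclic. On the trivial component, the Koszul complex is isomorphic to the de Rham complex of the overconvergent polydisc with coefficients in $\widetilde M$. Hence the cohomology is $\Xi(\widetilde M)$ in degree zero. As $\Xi(\ell(f)z)=\iota(f)\Xi(z)$, this proves (i). Part (ii) follows because $M$ generates $N$ and $\Xi$ is a semilinear automorphism.

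By (ii), the map in (iii) becomes an isomorphism of sheaves after tensoring with $\OB_{V'}$. By (i) for the trivial local system, $H^0(V'_{F_\infty},\OB_{V'})=A'\hot\widetilde B_m$. Both modules are finite projective over this ring, so taking sections gives (iii).

Finally, a classical point $z\in V$ is a chart with $d=0$. For it, $\M(z)/t=(L\otimes\widehat\cO)(z_{F_\infty})$ is the module defining the Sen operator. Thus (iv) follows from (iii), since enlarging $c$ and $m$ does not change $M/t$.
\end{proof}

\section{A comparison of de Rham cohomology and étale cohomology}\label{sec:comp}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:filtered}]
Choose $\U$ as in Lemma \ref{lem:basis}. Starting with the minimal members, choose integers $c_V$ such that Lemma \ref{lem:transition} applies to every strict inclusion in $\U$. Then choose $m$ so large that the results of Section \ref{sec:rh} hold for all members and inclusions. Only now do we let the conductor of $\eta$ be large.

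For $V=\Spa A\in\U$ and $j\in\Z$, put
\[
\Fil^j\D_\eta(L)(V)=H^1(V,L(\eta)\otimes t^j\OB_V).
\]
By Proposition \ref{prop:rh}.(i) and Proposition \ref{prop:mellin}.(ii), we have
\begin{equation}\label{eq:degreeone}
R\Gamma(V,L(\eta)\otimes t^j\OB_V)=R\Gamma(\Gamma,t^j\M(V)(\eta))=\Fil^j\D_\eta(L)(V)[-1],
\end{equation}
and this module is projective of rank $r$ over $A\otimes E$. The second identification is a homotopy equivalence of Banach $A$-modules, so it commutes with completed base change. By Proposition \ref{prop:rh}.(iii), these modules are therefore compatible with the inclusions in $\U$, and they glue to a vector bundle on $X_E$.

The operator $\nabla$ makes $\Fil^\bullet\D_\eta(L)$ a filtered connection. Exactness in $L$ follows from \eqref{eq:degreeone}. The assertion about transition maps follows from Proposition \ref{prop:mellin}.(iii) and Proposition \ref{prop:rh}.(iv).

Now tensor \eqref{eq:poincare} with $L(\eta)$. Every term of the resolution has cohomology only in degree one. We thus get isomorphisms
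\[
R\Gamma(V,L(\eta)\otimes\B_m)\cong\big(\Fil^{-\bullet}\D_\eta(L)(V)\otimes_A\Omega^\bullet_A\big)[-1],
\]
and these form an isomorphism of diagrams on $\U$ by Lemma \ref{lem:transition}. Taking the derived limit over $\U$ and applying Theorem \ref{thm:loc} gives the comparison.

It remains to discuss naturality. Enlarging the $c_V$ and $m$ changes nothing for almost all $\eta$, by Proposition \ref{prop:rh}.(iii) and Proposition \ref{prop:mellin}.(iii). Given $f\colon X'\to X$, choose $\U'$ as in the proof of Lemma \ref{lem:basis} such that each $f^{-1}(V)$ is a union of members. Each $V'\in\U'$ is the smallest member containing some point $z'$. Sending it to the smallest member of $\U$ containing $f(z')$ defines a map of posets $\U'\to\U$.

After enlarging the $c_V$ and $m$, Lemma \ref{lem:transition} gives a morphism between the resolutions \eqref{eq:poincare}. By Proposition \ref{prop:rh}.(iii), it induces an isomorphism $f^*\Fil^\bullet\D_\eta(L)\cong\Fil^\bullet\D_\eta(f^*L)$ compatible with the comparison. Taking for $f$ the identity and for $\U'$ a common refinement shows that the construction is independent of all choices for almost all $\eta$.
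\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $L$ has finitely many weights, the transition maps are isomorphisms for $j\gg0$. Let $\D_\eta(L)$ be the common value of $\Fil^j\D_\eta(L)$ for such $j$. It carries a flat connection, and the transition maps give a morphism of complexes
\[
\D_\eta(L)\otimes\Omega^\bullet\to\Fil^{-\bullet}\D_\eta(L)\otimes\Omega^\bullet.
\]
This defines $\exp$ via Theorem \ref{thm:filtered}.

If no integer $j\geq-i$ is a weight, the morphism is an isomorphism on the terms of degree at most $i$. It is then an isomorphism on hypercohomology in degrees at most $i-1$ and an injection in degree $i$. If $i\geq\dim X$, it is an isomorphism of complexes. Shifting by one proves (i). Part (ii) is Proposition \ref{prop:integral}, and part (iii) is Propositions \ref{prop:derham} and \ref{prop:proper}.
\end{proof}

\subsection{Local systems with integral weights}

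Call a vector \emph{unipotent} if it is killed by a power of the augmentation ideal of $\Z_p[\Gamma]$.

\begin{prop}\label{prop:integral}
Assume that all weights of $L$ are integers. For $m\gg0$, the modules $D(V)$ of unipotent vectors in $\M(V)[\frac1t]$, for $V\in\U$, glue to a bundle with flat connection $D(L)$ on $X$. For almost all $\eta$, we have $\D_\eta(L)\cong D(L)\otimes E$.
\end{prop}
\begin{proof}
Suppose that the weights lie in $[-b,b]$ and let $V=\Spa A\in\U$. Let $M^\dagger$ be the colimit over $m$ of the modules $M$ of Proposition \ref{prop:rh}. For $m\gg0$, we can identify $M$ with $(M/t)\langle t/p^m\rangle$. The derivative of the $\Gamma$-action then takes the form
\[
\delta=t\frac{d}{dt}+\Theta+\sum_{l\geq1}\delta_lt^l,
\]
where $\|\delta_l\|$ grows at most exponentially.

We have $\prod_{|h|\leq b}(\Theta+h)^r=0$. Hence $\|(\Theta+l)^{-1}\|\leq C\prod_{|h|\leq b}|l-h|^{-r}$ for $l>b$. The product of these bounds over $b<l\leq l'$ grows at most exponentially in $l'$. Solving for the coefficients of $t^l$ one at a time therefore shows that $\delta$ is bijective on $t^{b+1}M^\dagger$.

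Thus the generalised kernel of $\delta$ on $t^{-b}M^\dagger$ maps isomorphically onto the one on $t^{-b}M/t^{b+1}M$. Its graded pieces for the $t$-adic filtration are the modules $t^h\ker(\Theta+h)^r$. So it is projective of rank $r$ over $A\otimes F_k$, and its base change is $M^\dagger[\frac1t]$. On it, the semilinear action $\gamma\exp(-\delta\log\chi(\gamma))$ of $\Gamma$ is trivial on an open subgroup. After enlarging $k$ and $m$, Galois descent gives a projective $A$-module $D$ of rank $r$, on which $\gamma$ acts as $\exp(\delta\log\chi(\gamma))$ with $\delta^r=0$, such that
\begin{equation}\label{eq:fuchs}
\M(V)[\tfrac1t]=(D\hot\widetilde B_m)[\tfrac1t].
\end{equation}

Next, $t^{-h}\widetilde B_m$ for $h\geq0$ is the completed sum of $\Q_p$ and of the following subspaces:
\begin{itemize}
\item the nontrivial isotypic components of $F_k$;
\item the spaces $F_kt^l$ with $l\neq0$;
\item for $j>k$, the sum of the terms indexed by $v(a)=-j$.
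\end{itemize}
On each of them, some $\gamma-1$ is invertible. In the last case one takes $\gamma=\gamma_{j-1}$, which acts on each term by a primitive $p$-th root of unity up to an error of norm at most $p^{-3}$. This remains true after tensoring with $D$, so $D=D(V)$. It follows from \eqref{eq:fuchs} and Proposition \ref{prop:rh}.(iii) that the $D(V)$ glue. As $\nabla$ commutes with $\Gamma$, it restricts to a connection on $D(L)$ for which $\delta$ is horizontal.

Let $\Lambda=\Q_p[\delta]/\delta^r$, with $\gamma$ acting by $\exp(\delta\log\chi(\gamma))$. By Proposition \ref{prop:mellin} with $A=\Lambda$, the module $Q=H^1(\Gamma,\Lambda\otimes t^j\widetilde B_m(\eta))$ is free of rank one over $\Lambda\otimes E$ and independent of $j\geq1$. The lattices $t^j\M(V)$ and $D\hot t^j\widetilde B_m$ in \eqref{eq:fuchs} are mutually cofinal as $j\to\infty$. Hence $\D_\eta(L)=D(L)\otimes_\Lambda Q$ compatibly with the connections, and choosing a generator of $Q$ finishes the proof.
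\end{proof}

\subsection{De Rham local systems}

Let $L'$ be a de Rham local system in the sense of \cite[Def.~8.3]{Sch2} and put $\B_e=\B_\cZ[\frac1t]^{\varphi=1}$. The \emph{Bloch--Kato exponential} is the shift of the composite
\[
R\Gamma_\dR(X,D_\dR(L'))\to R\Gamma(X,L'\otimes\B_\dR)\to R\Gamma(X,L'\otimes\B_\dR/\B_\dR^+)\to R\Gamma(X,L')[1].
\]
The first map comes from the Poincaré lemma. The last one comes from the fundamental exact sequence $0\to\Q_p\to\B_e\to\B_\dR/\B_\dR^+\to0$.

\begin{prop}\label{prop:derham}
If $L$ is de Rham, then for almost all $\eta$ there is a natural isomorphism $D_\dR(L(\eta))\cong\D_\eta(L)$. It identifies $\exp$ with the Bloch--Kato exponential up to sign.
\end{prop}
\begin{proof}
Put $D=D_\dR(L(\eta))$. By \cite[Prop.~6.10]{Sch2}, we have $\OB_\dR^+=\B_\dR^+[[tw_1,\dots,tw_d]]$ over $V_\infty$, where $tw_i=\log(x_i/y_i)$. This identifies $\Fil^{-j}\OB_\dR/\Fil^j\OB_\dR$ with the subsheaf of polynomials in $w$ inside $t^{-j}\OB_V/t^j\OB_V$. The identification respects $\iota$, $\nabla$ and the maps of Lemma \ref{lem:transition}. For $j\gg0$, we obtain maps
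\[
D(V)\to H^0(V,L(\eta)\otimes t^{-j}\OB_V/t^j\OB_V)\to H^1(V,L(\eta)\otimes t^j\OB_V)=\D_\eta(L)(V).
\]
The first is injective since $\Fil^jD=0$. The second is the connecting map, and it is injective by \eqref{eq:degreeone}. The composite is a horizontal injection between bundles of rank $r$. Its cokernel is a coherent torsion sheaf with a connection, so it vanishes.

The fundamental exact sequence maps to $0\to\B_m\to\B_m[\frac1t]\to\B_\dR/\B_\dR^+\to0$. Under Theorem \ref{thm:loc}, the Bloch--Kato exponential can thus be computed from the latter sequence. We resolve it by \eqref{eq:poincare}. Up to sign, the exponential is then induced by the termwise connecting maps $D\otimes\Omega^a\to\Fil^{-a}\D_\eta(L)\otimes\Omega^a$. These are the composites of the isomorphism above with the transition maps.
\end{proof}

\begin{prop}\label{prop:proper}
Let $X$ be proper and let $L'$ be a de Rham local system with a $\Z_p$-lattice and weights at most $-i-1$. Then the Bloch--Kato exponential is an isomorphism on $\tau^{\leq i}$ and an injection on $H^{i+1}$.
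\end{prop}
\begin{proof}
By \cite[Thm.~8.4]{Sch2}, the representation $W^j=H^j(X\times_{\Q_p}\C_p,L')$ is de Rham, and $D_\dR(W^j)=H^j_\dR(X,D_\dR(L'))$ as filtered spaces. In particular, its weights are at most $j-i-1$.

For $j\leq i$, we thus have $H^0(\Q_p,W^j)=0$. Moreover, $W^j$ is potentially semistable by \cite{Ber}, so its Frobenius slopes are negative by weak admissibility. Hence $\exp\colon D_\dR(W^j)\to H^1(\Q_p,W^j)$ is injective, its kernel being the image of $D_\crys(W^j)^{\varphi=1}$ by \cite[\S3]{BK}. For $j\leq i-1$, Tate duality also gives $H^2(\Q_p,W^j)=0$, so this map is bijective by the Euler characteristic formula.

By the Hochschild--Serre spectral sequence, $H^1(\Q_p,W^j)$ maps to $H^{j+1}(X,L')$ bijectively for $j<i$ and injectively for $j=i$. The geometric cohomology of $L'\otimes\B_\dR/\B_\dR^+$ is $W^\bullet\otimes B_\dR/B_\dR^+$, again by \cite[Thm.~8.4]{Sch2}. Therefore the Bloch--Kato exponential of $L'$ factors through that of $W^j$ up to sign, and the claim follows.
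\end{proof}

\subsection{Examples and sharpness}

\begin{ex}
Let $L$ be the pullback of a representation $W$ of $G_{\Q_p}$. Then $\Fil^j\D_\eta(L)=\cO_X\otimes\Fil^j\D_\eta(W)$. If none of $-1,\dots,-\dim X$ is a weight of $W$, Theorem \ref{thm:filtered} gives
\[
R\Gamma_\proet(X,W(\eta))\cong R\Gamma_\dR(X)\otimes_{\Q_p}H^1(\Q_p,W(\eta))[-1]
\]
for almost all $\eta$.

For $W=\Q_p(i+1)$, the transition map $\Fil^{-i}\to\Fil^{-i-1}$ vanishes and all others are isomorphisms. We then get the de Rham complex with the differential $\Omega^i\to\Omega^{i+1}$ replaced by zero. For affinoid $X$, this yields
\[
H^{i+1}(X,W(\eta))\cong\big(\Omega^i(X)/d\Omega^{i-1}(X)\big)\otimes E.
\]
If $\dim X>i$, then $\exp$ is not surjective on $H^{i+1}$, so the range in Theorem \ref{thm:main}.(i) is optimal. For untwisted coefficients, this failure of surjectivity was observed in \cite{CN1}.
\end{ex}

Finally, we show that Theorem \ref{thm:main} cannot hold for all $\eta$, however the de Rham side is defined.

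\begin{prop}\label{prop:sharp}
Let $D$ be an exact functor from Hodge--Tate representations of $G_{\Q_p}$ with weights at most $-1$ to $\Q_p$-vector spaces. Then every natural transformation $D\to H^1(\Q_p,-)$ vanishes on $\Q_p(2)$. In particular, it is not an isomorphism on representations with weights at most $-2$.
\end{prop}
\begin{proof}
The spaces $H^1(\Q_p,\Q_p(-1))$ and $H^1(\Q_p,\Q_p(2))$ are one-dimensional and dual to each other. A nonzero class in the first defines an extension
\[
0\to\Q_p(1)\to W\to\Q_p(2)\to0,
\]
which is Hodge--Tate since its weights $-1$ and $-2$ are distinct. The connecting map $H^1(\Q_p,\Q_p(2))\to H^2(\Q_p,\Q_p(1))$ is the cup product with this class, so it is bijective. Hence $H^1(\Q_p,W)\to H^1(\Q_p,\Q_p(2))$ is zero. As $D(W)\to D(\Q_p(2))$ is surjective, the claim follows by naturality.
\end{proof}

\end{document}
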